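\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tube}{Tube}

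\begin{document}

\title{The Localization Threshold for Non-Abelian Topological Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well localized a complete set of commuting integrals of motion
can be if one of its eigenstates has non-abelian topological order. For the
phases of all non-abelian Kitaev models on $\Z^d$, $d\ge2$, and of all
Levin--Wen models with a non-abelian anyon, the operator-norm tails $\delta(r)$
must satisfy $\sum_r r^{d-1}\delta(r)^2=\infty$. This proves, for these phases,
the obstruction to many-body localization predicted by Potter and Vasseur. The
tails may be random, and the integrals of motion need not be dressed versions of
strictly local ones. The exponent is optimal: after adding ancillas, each of
these ground states is the image of a product state under an automorphism whose
single-site tails are $O(r^{-d/2})$. Hence a complete set with tails
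$O(r^{-\kappa})$ exists exactly when $\kappa\le d/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spin system is called fully many-body localized when its eigenstates are
labelled by a complete set of commuting quasilocal integrals of motion, or
\emph{l-bits} \cite{SPA,HNO}. The excitations of such a system do not move, and
it was proposed in \cite{HNOPS,BN} that this could protect topological order at
high energy. The proposal raises a kinematical question, which is independent of
the stability of localization for any particular Hamiltonian: which
topologically ordered states are eigenstates of a complete set of l-bits? The
basic test cases are the ground states of the Kitaev and Levin--Wen models
\cite{Kit,LW}. The answer must depend on the tails of the l-bits, because every
pure state of a spin system is the image of a product state under some
automorphism \cite{Pow}.

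\medskip

For the standard abelian models, the terms of the Hamiltonian already serve as
l-bits. Wahl and B\'eri based their definition of topological l-bits on this
observation \cite{WB}. In infinite volume, Ojito and Prodan proved that the
vertex and face operators of a planar abelian Kitaev model generate a
commutative $C^*$-algebra whose pure states extend uniquely to the quasilocal
algebra \cite{OP1,OP2}. This extension property is the meaning we give to
completeness.

For non-abelian anyons, Potter and Vasseur predicted that localization is
impossible, since local labels should be unable to resolve a fusion space
\cite[Section IV.B]{PV}; see also the review \cite{PaV}. They obtained the
prediction by analogy with their argument for non-abelian symmetries, which they
also asserted for algebraic tails. That argument assumes that the l-bits arise
from strictly local ones by a quasilocal unitary dressing, and then treats the
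strictly local case. Without this assumption there is a real difficulty: every
l-bit sees the fusion space through its tail, and infinitely many weak
measurements may together resolve it. The nearest rigorous obstruction known to
us is that of Zhang, Kim, Bao and Vijay \cite{ZKBV}, which concerns Pauli
stabilizer states dressed by circuits of constant depth. We know of no earlier
proof for general l-bits with tails, even exponential ones.

\medskip

Here we prove the prediction and find the decay exponent at which it fails.
Suppose that each l-bit is within $\delta(r)$, in operator norm, of an
observable supported within distance $r$ of its centre. We show that
\begin{equation}\label{eq:loc}
  \sum_{r\ge1} r^{d-1}\,\delta(r)^2\;<\;\infty
\end{equation}
is incompatible with completeness as soon as one eigenstate lies in a
non-abelian Kitaev or Levin--Wen phase. In fact, the l-bits then have joint
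eigenspaces of arbitrarily large dimension (Corollary~\ref{cor:nogo}). It is
enough that \eqref{eq:loc} hold on average over the disorder, so rare poorly
localized regions are allowed. In the other direction, after adding finitely
many ancillas per site, we construct for every Kitaev and Levin--Wen ground
state a complete set of l-bits with $\delta(r)=O(r^{-d/2})$
(Theorem~\ref{thm:auto}). The two results decide every power law, including the
critical one (Theorem~\ref{thm:main}). For $d=2$ they form a many-body
counterpart of the localization dichotomy of Monaco, Panati, Pisante and Teufel
\cite{MPPT}, in which a Chern number excludes Wannier functions with a finite
second moment. That moment condition is \eqref{eq:loc}, with $\delta(r)$ the
$L^2$-norm of the tail.

The first proof rests on the fact that an anyon flips an l-bit at distance $r$
with probability at most of order $\delta(r)^2$. Under \eqref{eq:loc}, only a
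bounded number of l-bits respond appreciably, and these cannot distinguish the
fusion states of distant anyons. For the construction, we run the exact
entanglement renormalization of \cite{AV,KRV} while storing each qudit of the
$k$-th layer in a collective mode of about $2^{kd}$ spins. That layer then moves
any single spin by $O(2^{-kd/2})$. An additional step, inserted at a sparse set
of scales, makes the resulting set of l-bits complete.

\medskip

The construction concerns states. We do not claim that its l-bits are conserved
by a short-range Hamiltonian, and it gives no uniform tail bound for the inverse
automorphism. We also leave undecided the rates that are $o(r^{-d/2})$ and yet
violate \eqref{eq:loc}, such as $r^{-d/2}(\log r)^{-1/2}$.

\section{Systems of l-bits and Fixed-Point Models}

We begin this section with the definitions of a complete system of l-bits and of
a renormalization fixed point. We then describe the Kitaev and Levin--Wen ground
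states and check that they are fixed points. The treatment of Kitaev models is
self-contained, while that of Levin--Wen models uses three standard facts of
skein theory, which we state.

\subsection{Complete systems of l-bits}
We work on $\Z^d$, $d\ge2$, with the supremum norm. We write $X^{+r}$ for the
set of sites within distance $r$ of $X$, and $B(x,r)=\{x\}^{+r}$ for a cube.
Each site carries a finite-dimensional Hilbert space. The quasilocal
$C^*$-algebra is $\A$, and $\A_X$ is the subalgebra of observables supported in
$X$. The GNS space and vector of a state $\omega$ are $\Hh_\omega$ and $\Omega$,
and the representation is omitted from the notation.

\begin{definition}
A \emph{system of l-bits} is a family of commuting self-adjoint unitaries
$\tau_i\in\A$ with centres $x_i\in\Z^d$, at most $N<\infty$ of them at any site.
A state $\omega$ is an \emph{eigenstate} if $\omega(\tau_i)=\pm1$ for all $i$.
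The system is \emph{complete} if distinct eigenstates have distinct sequences of
eigenvalues. Its tails are
\[
 \delta_i(r)=\min\big\{\|\tau_i-a\| : a\in\A_{B(x_i,r)},\ \|a\|\le1\big\},
 \qquad \delta(r)=\sup_i\delta_i(r).
\]
For a random system with deterministic centres, we put
$\delta(r)^2=\sup_i\E\,\delta_i(r)^2$. The system is \emph{localized} if
\eqref{eq:loc} holds.
\end{definition}

\begin{remark}
Integrals of motion with more than two values are included by taking
$\tau=\one-2p$ for their spectral projections $p$. The $\tau_i$ may satisfy
relations, and we do not assume that there are operators which flip them.
Completeness says that every character of $C^*(\one,\{\tau_i\})$ has only one
state extension to $\A$. $\hfill\blacktriangleleft$
\end{remark}

Let the space at each site be a qudit $\C^m$ with basis
$\ket0,\dots,\ket{m-1}$. By \emph{adding ancillas} we mean adding a fixed finite
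number of such qudits at every site, in the state $\ket0$. The resulting
extension of $\omega$ is denoted by $\hat\omega$, and $\omega_0$ is the state
with all qudits in $\ket0$. A \emph{finite-depth circuit} has finitely many
layers, each made of unitary gates with disjoint supports of uniformly bounded
diameter.

\begin{definition}\label{def:fixed}
A state $\omega$ is a \emph{fixed point} if the following hold.
\begin{enumerate}[{\rm (F1)}]
\item There is an integer $c$ such that every cube $\Delta$ admits a projection
$P\in\A_{\Delta^{+c}}$ with $\omega(P)=1$ and $PaP=\omega(a)P$ for all
$a\in\A_\Delta$.
\item After adding ancillas, a finite-depth circuit takes $\hat\omega$ to the
state in which a copy of $\omega$ occupies the original qudits of the sublattice
$2\Z^d$ and all other qudits are in $\ket0$.
\end{enumerate}
\end{definition}

Condition (F1) is the usual local topological order condition. It shows that
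$\omega$ is the only state giving the value $1$ to all the projections $P$, so
$\omega$ is pure. It also gives
\begin{equation}\label{eq:factor}
 \omega(ab)=\omega(PaPb)=\omega(a)\,\omega(b),\qquad
 a\in\A_\Delta,\quad b\in\A_{\Z^d\setminus\Delta^{+c}}.
\end{equation}

\subsection{Kitaev models}
Let $G$ be a finite group. Each edge of $\Z^d$ carries $\ell^2(G)$, and the site
$v$ consists of the $d$ edges $(v,v+e_\mu)$. Basis vectors are labelled by
connections $(g_{uv})$, with $g_{vu}=g_{uv}^{-1}$, and $\ket0$ is the vector
with the identity on all edges of a site. The gauge transformation by $h$ at $v$
replaces $g_{vu}$ by $hg_{vu}$ for all neighbours $u$. Let $A_v$ be its average
over $h$, and let $B_f$ be the projection onto trivial holonomy around the face
$f$. These are the \emph{constraints} of the model.

The flat connections on the edges inside a box $\Lambda$ are those of the form
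$(\partial\sigma)_{uv}=\sigma_u^{-1}\sigma_v$ with $\sigma\in G^\Lambda$, and
$\sigma$ is unique up to a global left multiplication. For a function $F$ on
$G^\Lambda$ that is invariant under this multiplication, put
\[
 \Psi_F=|G|^{-(|\Lambda|-1)/2}\sum_{\sigma:\ \sigma_o=1}F(\sigma)\,
 \ket{\partial\sigma},
\]
which does not depend on the base point $o\in\Lambda$.

Suppose that $\Delta^{+1}\subset\Lambda$ and that the graph
$\Lambda\setminus\Delta$ is connected. For $\eta\in G^{\Lambda\setminus\Delta}$
define
\[
 T_\eta\psi=|G|^{-|\Delta|/2}\sum_{\sigma\in G^\Delta}\psi(\sigma)\,
 \ket{\partial(\sigma,\eta)},
\]
where the connection is restricted to the edges with an endpoint in $\Delta$.
This is an isometry on $L^2(G^\Delta)$, taken with the uniform probability
measure. It depends only on the values of $\eta$ in $\Delta^{+1}$. If
$o\notin\Delta$ and $\eta_o=1$, then the edges inside $\Lambda\setminus\Delta$
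determine $\eta$. Tracing them out, we obtain
\begin{equation}\label{eq:K}
 \langle\Psi_F,a\Psi_{F'}\rangle
 =\E_\eta\,\big\langle T_\eta F(\cdot,\eta),\,a\,T_\eta F'(\cdot,\eta)\big\rangle,
 \qquad a\in\A_\Delta.
\end{equation}
Here $\eta$ is uniform on $G^{\Lambda\setminus\Delta}$; the condition $\eta_o=1$
can be dropped by left invariance. In particular,
$\langle\Psi_1,a\Psi_1\rangle$ is independent of $\Lambda$ for large $\Lambda$.
It defines the ground state $\omega_G$, which gives the value $1$ to all
constraints.

In the plane, the two halves of the next proposition are known from \cite{Cui}
and \cite{AV}. We include a proof that covers all $d\ge2$.

\begin{proposition}\label{prop:Kfixed}
The state $\omega_G$ is a fixed point, and the projection in {\rm (F1)} is a
product of constraints.
\end{proposition}
\begin{proof}
For (F1), let $\Lambda=\Delta^{+1}$ and $o\in\Lambda\setminus\Delta$. Let $P$ be
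the product of the $A_v$ with $v\in\Lambda$ and the $B_f$ with
$f\subset\Lambda$. By flatness, a unit vector in the range of $P$ has the form
$\sum_{\sigma_o=1}\ket{\partial\sigma}\otimes\xi_\sigma$, where $\xi_\sigma$
belongs to the edges that are not inside $\Lambda$. Gauge invariance in $\Delta$
shows that $\xi_\sigma$ depends only on $\eta=\sigma|_{\Lambda\setminus\Delta}$.
Gauge invariance at the other vertices of $\Lambda\setminus\{o\}$ shows that
$\|\xi_\sigma\|$ is constant. As in \eqref{eq:K}, the expectation of
$a\in\A_\Delta$ is then $\E_\eta\langle T_\eta1,aT_\eta1\rangle=\omega_G(a)$.
Hence $PaP=\omega_G(a)P$.

For (F2), choose in each cell $2z+\{0,1\}^d$ a spanning tree rooted at $2z$. Let
$t_v$ be the holonomy along the tree from the root to $v$. On every edge outside
the trees, apply the controlled gate $g_{uv}\mapsto t_ug_{uv}t_v^{-1}$. If
$g=\partial\sigma$, the new value is $1$ for an edge within a cell, and it is
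$\sigma_{2z}^{-1}\sigma_{2z'}$ for an edge from the cell of $2z$ to that of
$2z'$. Keep one edge between each pair of adjacent cells, and use it as a
control to set the other edges between them to $1$. When $\sigma$ is uniform,
the tree variables are uniform and independent of the values at the roots. The
tree edges are therefore in a product state, which we rotate to the identity
element. Finally, swap the retained edges into the sites $2z$. Within each step
the gates commute and have bounded range, so the circuit has finite depth. On
large boxes made of cells it produces the vector $\Psi_1$ of the coarse lattice,
and (F2) follows by locality.
\end{proof}

The following is the extension property of \cite[Section 2]{OP2}, where $d=2$.

\begin{proposition}\label{prop:abelian}
If $G$ is abelian, then $\omega_G$ is an eigenstate of a complete system with
$\delta(r)=0$ for large $r$.
\end{proposition}
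\begin{proof}
Take the spectral projections of the gauge actions at the vertices and of the
holonomies around the faces. They commute. Let $\varphi$ be an eigenstate,
$\Delta$ a cube and $\Lambda=\Delta^{+1}$. The holonomies that $\varphi$
prescribes in $\Lambda$ belong to some connection, since the corresponding joint
projection is nonzero. Translation by the inverse connection removes them.
Multiplication by characters of holonomies along paths that end outside
$\Lambda$ removes the charges in $\Lambda$. The resulting unitary depends only
on the eigenvalues, and it normalizes $\A_\Delta$ because it is a product of
single-edge unitaries. It takes $\varphi$ to a state in which the projection $P$
above has the value $1$. By (F1), the eigenvalues determine $\varphi$ on
$\A_\Delta$.
\end{proof}

\subsection{Levin--Wen models}
Let $\Cc$ be a unitary fusion category and $\Zz$ its Drinfeld centre. The simple
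objects $Y$ of $\Zz$ are the anyons, and $Y$ is \emph{non-abelian} if its
dimension $d_Y$ exceeds $1$. On a cellulation of the plane, a vertex of valence
$l$ carries $\bigoplus\Hom_\Cc(1,a_1\otimes\dots\otimes a_l)$, the sum being
over simple labels of its edges. There are commuting projections, again called
constraints, which match the two labels of an edge and insert the regular loop
in a face \cite{LW,BK}. On $\Z^2$ there is a unique state $\omega_\Cc$ that
gives the value $1$ to all of them.

A \emph{region} $X$ is a finite connected set of vertices, together with the
edges and faces that it spans. Its thickening is a sphere with holes, and in the
regions used below each boundary circle is crossed by at least one edge. Let
$\Sk_X$ be the joint range of the constraints of $X$ in the Hilbert space of its
vertices. We use the following results.

\begin{enumerate}[{\rm (L1)}]
\item The state $\omega_\Cc$ satisfies (F1), with $P$ a product of constraints
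\cite[Theorem 4.8]{JNPW}.
\item Each boundary circle $S$ has a finite-dimensional $C^*$-algebra $\Tube_S$,
whose irreducible modules $E_S(Y)$ are indexed by the anyons. If $X$ has
boundary circles $S_1,\dots,S_n$, there is a unitary isomorphism of modules
\[
 \Sk_X\;\cong\bigoplus_{Y_1,\dots,Y_n}\Hom_\Zz(1,Y_1\otimes\dots\otimes Y_n)
 \otimes E_{S_1}(Y_1)\otimes\dots\otimes E_{S_n}(Y_n).
\]
See \cite{Kir} and \cite[Proposition 3.5 and Section 4]{BK}.
\item Let $\Pi_S$ be the product of the constraints of the edges and faces
crossed by $S$, and let $\Hh'$ be the space of their vertices outside $X$. On
$\Sk_X\otimes\Hh'$, the operator $\Pi_S$ acts as an element of
$\Tube_S\otimes\,\mathbb B(\Hh')$ that does not depend on the interior of $X$.
If the oppositely oriented circle $S'$ bounds a region on the other side, then
$\Pi_S$ acts through $\Tube_S\otimes\Tube_{S'}$ and is nonzero on
$E_S(Y)\otimes E_{S'}(\bar Y)$ for every $Y$. This is the gluing law for skein
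spaces \cite{KKR,Kir,BK}.
\end{enumerate}

The next statement is the renormalization theorem of \cite{KRV}, written for
this version of the model.

\begin{proposition}\label{prop:LWfixed}
The state $\omega_\Cc$ is a fixed point.
\end{proposition}
\begin{proof}
By (L1), only (F2) is needed. Suppose that a cellulation is changed by replacing
a disk $X$ with a disk $X'$ that has the same boundary circle $S$. By (L2), both
$\Sk_X$ and $\Sk_{X'}$ are isomorphic to $E_S(1)$. With enough ancillas, a
unitary module isomorphism between them extends to a gate on the sites of $X$.
By (L3), this gate takes a state satisfying all the old constraints to one
satisfying all the new constraints. First replace every $2\times2$ cell by a
single vertex. Adjacent vertices are now joined by two edges that bound a bigon.
In four further layers of disjoint replacements, turn each such pair into a
single edge. The result is the square lattice $2\Z^2$, and uniqueness identifies
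the state on it with $\omega_\Cc$.
\end{proof}

\section{The Obstruction from Fusion Spaces}

In this section we isolate the property of non-abelian anyons that matters for
localization, and we prove that it forces a degeneracy of the l-bits. We then
verify the property for both families of models.

\subsection{Protected degeneracy}

\begin{definition}\label{def:protected}
A state $\omega$ has \emph{protected degeneracy} $D$ if there are integers $n$
and $c$ with the following property. For every $L$ there are a set $K$ of $n$
sites and an isometry $V\colon\C^D\to\Hh_\omega$ such that
\begin{enumerate}[{\rm i)}]
\item $V^*aV=\omega(a)\one$ whenever $a\in\A_{B(x,r)}$ and $\dist(x,K)>r+c$;
\item $V^*aV$ is a multiple of $\one$ for every $a\in\A_{K^{+L}}$.
\end{enumerate}
\end{definition}

The first condition says that the excitations sit at $K$. The second is the
Knill--Laflamme condition \cite{KL} for the union of the cubes of radius $L$
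around them. The sites of $K$ move apart as $L$ grows.

\begin{lemma}\label{lem:flip}
Suppose that $\omega(\tau_i)=1$, and put $q_i=(\one-\tau_i)/2$. If a state
$\varphi$ agrees with $\omega$ on $\A_{B(x_i,r)}$, then
$\varphi(q_i)\le\delta_i(r)^2$.
\end{lemma}
\begin{proof}
Write $\|b\|_\varphi=\varphi(b^*b)^{1/2}$, and let $a$ attain the minimum in the
definition of $\delta_i(r)$. Then
\[
 2\varphi(q_i)^{1/2}=\|\one-\tau_i\|_\varphi\le\|\one-a\|_\varphi+\delta_i(r)
 =\|\one-a\|_\omega+\delta_i(r)\le2\delta_i(r).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:deg}
Let $\omega$ have protected degeneracy $D$, and let it be an eigenstate of a
localized system of l-bits. Then the l-bits have a joint eigenspace of dimension
at least $D$ in $\Hh_\omega$. If $D\ge2$, the system is not complete. For a
random system, both conclusions hold almost surely.
\end{theorem}
\begin{proof}
After changing signs, $\omega(\tau_i)=1$ for all $i$. Fix integers $L>R\ge c$
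and take $K$ and $V$ from Definition~\ref{def:protected}. Put
$r_i=\dist(x_i,K)$ and $I=\{i: r_i\le R\}$, so that
$|I|\le M_R:=Nn(2R+1)^d$. Consider
\[
 \varepsilon=D\sum_{i\notin I}\delta_i(r_i-c-1)^2
 \;+\;2^{|I|}\sum_{i\in I}\delta_i(L-R).
\]
We claim that the required eigenspace exists whenever $\varepsilon<1$.

Let $Q$ be the projection in $\Hh_\omega$ onto the vectors fixed by all $\tau_i$
with $i\notin I$. Then $\one-Q\le\sum_{i\notin I}q_i$. By i) and
Lemma~\ref{lem:flip},
\begin{equation}\label{eq:far}
 \Tr V^*(\one-Q)V\le D\sum_{i\notin I}\delta_i(r_i-c-1)^2.
\end{equation}
For $s\in\{\pm1\}^I$, let $P_s=\prod_{i\in I}(\one+s_i\tau_i)/2$ and
$p_s=D^{-1}\Tr V^*P_sV$. The numbers $p_s$ are nonnegative and add up to $1$.
Replacing each $\tau_i$ by its best approximation in $B(x_i,L-R)$ shows that
$P_s$ is within $\frac12\sum_{i\in I}\delta_i(L-R)$ of $\A_{K^{+L}}$. Hence ii)
gives
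\begin{equation}\label{eq:near}
 \|V^*P_sV-p_s\one\|\le\sum_{i\in I}\delta_i(L-R).
\end{equation}
The matrices $V^*P_s(\one-Q)V$ are positive, so the sum of their norms is at
most the left side of \eqref{eq:far}. Together with \eqref{eq:near}, this yields
\[
 \sum_s\|V^*P_sQV-p_s\one\|\le\varepsilon.
\]
If $\varepsilon<1$, then $\|V^*P_sQV-p_s\one\|<p_s$ for some $s$. The matrix
$V^*P_sQV$ is then invertible, and $P_sQ$ has rank at least $D$. Its range is a
joint eigenspace of all the $\tau_i$, which proves the claim.

At most $2dn(2r+1)^{d-1}$ sites lie at distance $r$ from $K$. Therefore
\[
 \E\,\varepsilon\le 2dnND\sum_{r>R}(2r+1)^{d-1}\delta(r-c-1)^2
 +2^{M_R}M_R\,\delta(L-R).
\]
By \eqref{eq:loc}, the right side becomes arbitrarily small if we choose first
$R$ and then $L$ large. This settles the deterministic case. In the random case,
Markov's inequality shows that the conclusion fails only on a set contained in
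events of arbitrarily small probability.

Finally, suppose that the system is complete. The eigenstates with given
eigenvalues form a face of the state space, so $\omega$ is pure and $\A$ acts
irreducibly on $\Hh_\omega$. Two orthogonal vectors in a joint eigenspace would
define distinct eigenstates with the same eigenvalues. Thus $D\ge2$ is
impossible.
\end{proof}

\subsection{Fusion spaces of the models}

\begin{proposition}\label{prop:fusion}
The following states have protected degeneracy $D$ for every $D$:
\begin{enumerate}[{\rm a)}]
\item $\omega_G$, if $G$ is non-abelian and $d\ge2$;
\item $\omega_\Cc$, if $\Zz$ contains a non-abelian anyon.
\end{enumerate}
\end{proposition}
\begin{proof}
An isometry can be restricted to a subspace, so it suffices to obtain
arbitrarily large $D$. We may also assume that $L\ge2$. Let
$K=\{y_1,\dots,y_{2k}\}$ consist of consecutive points at spacing $2L+4$ on a
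coordinate axis. Put $\Delta_j=B(y_j,L)$ and $\Delta=\bigcup_j\Delta_j=K^{+L}$.
The cubes $\Delta_j^{+1}$ are disjoint, and $\Lambda\setminus\Delta$ is
connected for every large box $\Lambda$.

a) Let $\pi$ be an irreducible unitary representation of $G$ with $\dim\pi>1$.
Let $\pi^{(j)}$ be $\pi$ for odd $j$ and $\bar\pi$ for even $j$. Let
$\mathcal V\subset L^2(G^K)$ be spanned by the products
$\prod_j\pi^{(j)}_{l_j1}(\sigma_{y_j})$ of entries from the first columns. The
group $G^K$ acts irreducibly on $\mathcal V$ by left translations. The subspace
$\mathcal V^G$ of vectors fixed by the diagonal subgroup has dimension
\[
 \frac1{|G|}\sum_{g\in G}|\Tr\pi(g)|^{2k}\ \ge\ \frac{(\dim\pi)^{2k}}{|G|},
\]
which tends to infinity with $k$. For $F\in\mathcal V^G$, let $\hat F$ be
multiplication by $F(1,t_2,\dots,t_{2k})$, where $t_j$ is the holonomy from
$y_1$ to $y_j$ along the axis. Then $\hat F\Psi_1=\Psi_F$ on every large box.
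Hence $VF=\hat F\Omega$ is an isometry on $\mathcal V^G$, and its matrix
elements are given by \eqref{eq:K}.

To check i), apply \eqref{eq:K} to a cube $B(x,r)$ with $\dist(x,K)>r+1$. The
factors $F$ and $F'$ depend only on $\eta|_K$, which is independent of the
variables on which $T_\eta$ depends. The average is thus
$\langle F,F'\rangle\,\omega_G(a)$.

To check ii), apply \eqref{eq:K} to $\Delta$. We get
$\langle VF,aVF'\rangle=\langle F,\tilde aF'\rangle$, where
$\tilde a=\E_\eta\,T_\eta^*aT_\eta$ acts on $L^2(G^\Delta)$. Let $h\in G^K$ act
on the variables in $\Delta_j^{+1}$ by left multiplication with $h_j$, and let
$\lambda(h)$ be the induced unitary on $L^2(G^\Delta)$. This action does not
change the connection on edges with an endpoint in $\Delta$, so
$T_{h\eta}\lambda(h)=T_\eta$. Since $\eta$ is uniform, $\tilde a$ commutes with
$\lambda(G^K)$. By Schur's lemma, its compression to $\mathcal V$ is a scalar.

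b) Let $d_Y>1$, let $Y_j$ alternate between $Y$ and $\bar Y$, and put
$\mathcal W=\Hom_\Zz(1,Y_1\otimes\dots\otimes Y_{2k})$. If $N_Z$ is the
multiplicity of the anyon $Z$ in $Y_1\otimes\dots\otimes Y_k$, then
\[
 \dim\mathcal W=\sum_ZN_Z^2\ \ge\
 \frac{\big(\sum_ZN_Zd_Z\big)^2}{\sum_Zd_Z^2}=\frac{d_Y^{2k}}{\sum_Zd_Z^2},
\]
which again tends to infinity. The region $\Lambda\setminus\Delta$ has an outer
circle $S$ and a circle $S_j$ around each $\Delta_j$. By (L2), the space
$\Sk_{\Lambda\setminus\Delta}$ contains the summand
\[
 \mathcal W\otimes E_{S_1}(Y_1)\otimes\dots\otimes E_{S_{2k}}(Y_{2k})
 \otimes E_S(1).
\]
Also by (L2), every anyon occurs on the outer circle of the annulus
$\Delta_j\setminus\{y_j\}$. So (L3) provides a unit vector
\[
 \zeta_j\in E_{S_j}(Y_j)\otimes\Sk_{\Delta_j\setminus\{y_j\}}\otimes\Hh_{y_j}
 \qquad\text{with}\qquad \Pi_{S_j}\zeta_j=\zeta_j,
\]
where $\Hh_{y_j}$ is the space of the site $y_j$. For $w\in\mathcal W$, define
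$U_w\in\A_\Lambda$ by
$U_we=w\otimes\zeta_1\otimes\dots\otimes\zeta_{2k}\otimes e$ for
$e\in\Sk_\Lambda\cong E_S(1)$, and by zero on the orthogonal complement. Set
$Vw=U_w\Omega$. For $a\in\A_\Delta$ we have
\[
 \langle Vw,aVw'\rangle=\langle w,w'\rangle\,
 \big\langle{\textstyle\bigotimes_j}\zeta_j,\,
 a\,{\textstyle\bigotimes_j}\zeta_j\big\rangle.
\]
Thus $V$ is an isometry and ii) holds. The map $U_w$ intertwines the actions of
$\Tube_S$, so $\Pi_SVw=U_w\Pi_S\Omega=Vw$ by (L3). Hence $Vw$ satisfies every
constraint whose support avoids $K$, and i) follows from (L1).
\end{proof}

We now pass from the models to their phases. Call an automorphism $\theta$
\emph{quasilocal} if it takes every contraction in $\A_{B(x,r)}$ to within
$f(r)$ of a contraction in $\A_{B(x,2r)}$, where $f$ is independent of $x$ and
$\sum_r r^{d-1}f(r)^2<\infty$. Finite-depth circuits are quasilocal. So are the
spectral flows along smooth gapped paths of bounded finite-range interactions,
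for which $f$ decays faster than any power \cite{BMNS}.

\begin{corollary}\label{cor:nogo}
Let $\omega$ be as in Proposition~\ref{prop:fusion}. Let $\varphi$ be any state
of a second spin system on $\Z^d$, and let $\theta$ be a quasilocal automorphism
of the joint system. A localized system of l-bits with eigenstate
$(\omega\otimes\varphi)\circ\theta$ has joint eigenspaces of dimension at least
$D$ in the GNS space of that state, for every $D$. In particular, it is not
complete. For random l-bits, and random $\theta$ with a deterministic bound $f$,
this holds almost surely.
\end{corollary}
\begin{proof}
Tensoring $V$ with the GNS vector of $\varphi$ shows that $\omega\otimes\varphi$
has protected degeneracy $D$ for every $D$. It is an eigenstate of the l-bits
$\theta(\tau_i)$, whose tails are at most
$\delta_i(\lfloor r/2\rfloor)+f(\lfloor r/2\rfloor)$. These form a localized
system, and Theorem~\ref{thm:deg} applies.
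\end{proof}

\begin{remark}
If $\psi$ is an eigenstate of a complete localized system, then so is
$\psi\otimes\bar\psi$, where $\bar\psi$ is the complex conjugate state. The
corollary therefore also excludes any state, chiral or not, whose double lies in
one of the phases above. $\hfill\blacktriangleleft$
\end{remark}

\section{Complete Systems at the Threshold}

This section constructs l-bits with tails $O(r^{-d/2})$ for an arbitrary fixed
point. We first explain how a gate can be applied while barely moving any single
spin. We then assemble such gates into an automorphism and deduce the threshold.

\subsection{Collective encoding}
We call an abstract qudit $\C^m$ a \emph{wire}, and store it in a \emph{block}
of $M$ physical qudits through the isometry
\[
 \iota\ket0=\ket{0\cdots0},\qquad
 \iota\ket i=M^{-1/2}\sum_{j=1}^M\ket{0\cdots0\,i\,0\cdots0}\quad(i\ne0),
\]
with $i$ in the $j$-th place. For several disjoint blocks, $\iota$ denotes the
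tensor product of these maps. The \emph{encoding} of a state $\varphi$ of the
wires is the state $a\mapsto\varphi(\iota^*a\iota)$; on local observables this
also makes sense for infinitely many blocks. The exchange interaction in the
following proof is the one used to write a qubit into a polarized spin ensemble
\cite{TML}.

\begin{lemma}\label{lem:enc}
Let $u$ be a unitary on finitely many wires with disjoint blocks. There is a
unitary $\hat u$ on the union of the blocks such that $\hat u\iota=\iota u$ and
\[
 \|[\hat u,a]\|\le2\pi^2M^{-1/2}\|a\|
\]
for every observable $a$ of a single qudit in a block of size $M$.
\end{lemma}
\begin{proof}
On the tensor product of one wire and its block, consider
\[
 Y=M^{-1/2}\sum_{j=1}^M\ \sum_{i\ne0}
 \big(\ket0\bra i\otimes\ket i\bra0_j-\ket i\bra0\otimes\ket0\bra i_j\big).
\]
This operator is skew-adjoint, and the inner sum has norm $1$ for each $j$. It
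annihilates $\ket0\otimes\iota\ket0$. For $i\ne0$ it sends
$\ket i\otimes\iota\ket0$ to $\ket0\otimes\iota\ket i$, and the latter to
$-\ket i\otimes\iota\ket0$. Hence the contraction
$W=(\bra0\otimes\one)\,e^{\pi Y/2}$ satisfies
\[
 W(\psi\otimes\iota\ket0)=\iota\psi,\qquad W^*\iota\psi=\psi\otimes\iota\ket0.
\]
Only one value of $j$ contributes to $[Y,a]$, so
$\|Wa-aW\|\le\frac\pi2\|[Y,a]\|\le\pi M^{-1/2}\|a\|$. The tensor product of
these contractions over the wires, again denoted by $W$, has the same
properties.

Write $u=e^{\mathrm ih}$ with $h=h^*$ and $\|h\|\le\pi$. The self-adjoint
operator $\hat h=W(h\otimes\one)W^*$ acts on the blocks alone. It satisfies
$\hat h\iota=\iota h$ and $\|[\hat h,a]\|\le2\pi^2M^{-1/2}\|a\|$. Thus
$\hat u=e^{\mathrm i\hat h}$ has the required properties.
\end{proof}

The commutator bound holds on the whole Hilbert space of the blocks, although
$\hat u$ reproduces $u$ only on the range of $\iota$. We also need a way to
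exchange the qudits of a cube for fresh ones without passing any information out
of the cube. Its proof is given at the end of the section.

\begin{lemma}\label{lem:replace}
Let $\omega$ satisfy {\rm (F1)}. Let $B$ be a cube, $C=B^{+c}\setminus B$, and
let $B'$ and $B''$ be two extra copies of the qudits of $B$, initially in
$\ket0$. There are unitaries $g_1$ on $C\cup B'\cup B''$ and $g_2$ on
$B\cup B''$ such that, after applying $g_1$ and then $g_2$, the state is
$\omega$ with $B'$ in the place of $B$, while $B$ and $B''$ are in $\ket0$.
\end{lemma}

\subsection{The disentangling automorphism}

\begin{theorem}\label{thm:auto}
Let $\omega$ be a fixed point on $\Z^d$. After adding ancillas, there are an
automorphism $\alpha$ of the quasilocal algebra and a constant $C_0$ such that
$\hat\omega\circ\alpha=\omega_0$ and
\begin{equation}\label{eq:tail}
 \dist\big(\alpha(a),\A_{B(x,r)}\big)\le C_0\,r^{-d/2}\,\|a\|
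\end{equation}
for all $r\ge1$ and every observable $a$ of a single qudit at any site $x$.
\end{theorem}
\begin{proof}
\emph{Step 1: a circuit on wires.} For each \emph{level} $k\ge0$ and each
$z\in\Z^d$, introduce wires $(k,z,j)$ with $0\le j\le t$. The one with $j=0$ is
the \emph{data wire}. Two others are \emph{spare wires}, and the rest are the
ancillas required by (F2).

Stage $k$ of the circuit starts with $\omega$ on the data wires of level $k$,
and with all other wires in $\ket0$. It applies the circuit of (F2) at level $k$
and then swaps $(k,2z,0)$ with $(k+1,z,0)$ for every $z$. It thus ends with
$\omega$ on the data wires of level $k+1$, and with all other wires in $\ket0$.

If $k$ is a positive perfect square, we call the stage \emph{special} and modify
it as follows. We first apply $g_1$ and $g_2$ from Lemma~\ref{lem:replace},
where $B$ consists of the data wires with $|z|\le\ell$, and $B',B''$ are the
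spare wires at the same positions. We then proceed as before with $B'$ in the
place of $B$. The final state is unchanged, and no gate after $g_2$ acts on the
wires of $B\cup B''$. The integer $\ell$ is fixed below.

\smallskip
\emph{Step 2: placing the wires in the lattice.} Let $J\ge2$. Give each site
physical qudits labelled by $(\rho,j)$, with $\rho\in\Z/J\Z$ and $0\le j\le t$.
The qudit $(0,0)$ is the original one, and the others are ancillas. Put
$Q_{0,z}=\{z\}$ and
\[
 Q_{k,z}=\big\{y\in 2^kz+\{0,\dots,2^k-1\}^d:\ |y|\ge2^{k-1}\big\},\qquad k\ge1.
\]
Then $|Q_{k,z}|\ge2^{kd-1}$. The block of the wire $(k,z,j)$ consists of the
qudits $(k\bmod J,\,j)$ at the sites of $Q_{k,z}$. Two different blocks can meet
only if their levels are distinct and congruent modulo $J$. In particular, the
blocks used in any one stage are disjoint.

Replace each gate $u$ by the gate $\hat u$ of Lemma~\ref{lem:enc}. Stage $k$
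becomes a finite-depth circuit, with a number of layers bounded independently of
$k$. Define its \emph{range} as the sum, over its layers, of the largest
diameter of the set of sites under a gate. There is an integer $w$, depending
only on the circuit in (F2), such that an ordinary stage has range at most
$w2^k$. Set $\ell=w+2$. There is then $w_*\ge w$, independent of $J$, such that
every stage has range at most $w_*2^k$. Finally, choose $J$ so that
\begin{equation}\label{eq:J}
 w_*2^{1-J}\le\tfrac14.
\end{equation}

Let $\beta_k$ be the automorphism given by conjugation with stage $k$, so that a
state $\varphi$ evolves to $\varphi\circ\beta_k^{-1}$. Put
$\gamma_k=\beta_{k-1}\circ\dots\circ\beta_0$, with $\gamma_0=\mathrm{id}$. From
$\hat u\iota=\iota u$ and $\iota\ket0=\ket{0\cdots0}$, it follows by induction
that $\hat\omega\circ\gamma_k^{-1}$ is the encoding of $\omega$ in the data
blocks of level $k$, with every other physical qudit in $\ket0$.

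For $k\ge1$, the blocks of level at least $k$ avoid the sites with
$|y|<2^{k-1}$. So for a local observable $a$ we have $\beta_k(a)=a$ for all
large $k$, and the sequence $\gamma_k^{-1}(a)$ is eventually constant. Its limit
$\alpha(a)$ defines an isometric unital $*$-endomorphism of the quasilocal
algebra. For the same reason, $\hat\omega\circ\alpha=\omega_0$.

\smallskip
\emph{Step 3: the tails.} Let $a$ act on one qudit at $x$, with $\|a\|\le1$. In
each layer of stage $k$, at most one gate acts on this qudit, through a block of
size at least $2^{kd-1}$. Lemma~\ref{lem:enc} and the triangle inequality over
the layers give $\|\beta_k^{-1}(a)-a\|\le C_12^{-kd/2}$, with $C_1$ independent
of $k$ and $x$. Since $\gamma_{k+1}^{-1}=\gamma_k^{-1}\circ\beta_k^{-1}$,
\[
 \|\alpha(a)-\gamma_k^{-1}(a)\|\le\sum_{l\ge k}\|\beta_l^{-1}(a)-a\|
 \le2C_12^{-kd/2}.
\]
The observable $\gamma_k^{-1}(a)$ is supported in $B(x,w_*2^k)$. Choosing $k$
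with $w_*2^k\le r<w_*2^{k+1}$ proves \eqref{eq:tail} for $r\ge w_*$. Smaller $r$
are covered by increasing $C_0$.

\smallskip
\emph{Step 4: surjectivity.} Let $a$ be supported in $B(0,R)$. We show that
$\gamma_k(a)$ is eventually equal to a fixed local observable $b$. Then
$\alpha(b)=a$, and surjectivity follows because the range of $\alpha$ is closed.

Let $\Gamma_0$ be the set of all qudits in $B(0,R)$. Go through the layers in
order. Whenever a gate meets the current set, \emph{add} all the blocks of that
gate to the set. Let $\Gamma_k$ be the set obtained before stage $k$. It
contains the support of $\gamma_k(a)$, and it lies in $B(0,R+w_*2^k)$. We first
show the following.

\smallskip
\noindent$(*)$\quad If $i\ge1$ and $2^i>4R$, then no block of level $i$ meets
$\Gamma_0$ or an added block of level $j<i$.
\smallskip

A block of level $i$ lies in $\{|y|\ge2^{i-1}\}$, so it avoids $\Gamma_0$. It
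can meet a block of level $j<i$ only if $j\le i-J$. A block of level $j$ can be
added only in stage $j-1$ or $j$, and it then belongs to $\Gamma_{j+1}$. By
\eqref{eq:J}, its sites satisfy
\[
 |y|\le R+w_*2^{j+1}\le R+2^{i-2}<2^{i-1}.
\]
This proves $(*)$.

Now let $k$ be a large perfect square, and let $k'$ be the preceding one. The
stages strictly between $k'$ and $k$ are ordinary. So the sites of $\Gamma_k$
satisfy
\[
 |y|\le R+w_*2^{k'+1}+w2^k\le(w+1)2^k,
\]
where the last inequality holds for large $k$ because $k-k'\to\infty$. By $(*)$,
the only blocks of level at least $k$ that meet $\Gamma_k$ are those added in
stage $k-1$. These are data blocks of level $k$, and the last inequality shows
that they have $|z|\le w+2=\ell$. They thus belong to the set $B$ of the special
stage $k$.

Consequently $\hat g_1$ does not meet $\Gamma_k$, and $\hat g_2$ adds at most
the blocks of $B\cup B''$. Every later gate acts on other wires, of level at
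least $k$. Their blocks avoid the enlarged set, by $(*)$ and because distinct
blocks of one level are disjoint. No gate after $\hat g_2$ therefore changes the
evolved observable, and $\gamma_l(a)=\gamma_{k+1}(a)$ for all $l>k$.
\end{proof}

\subsection{The localization threshold}
The obstruction and the construction combine into our main result. In the first
two statements, one is allowed to add ancillas.

\begin{theorem}\label{thm:main}
Let $\omega=\omega_G$ with $G$ non-abelian and $d\ge2$, or let
$\omega=\omega_\Cc$ with $d=2$ and a non-abelian anyon. For $\kappa>0$ the
following are equivalent:
\begin{enumerate}[{\rm i)}]
\item $\hat\omega$ is an eigenstate of a complete system of l-bits with
$\delta(r)=O(r^{-\kappa})$;
\item there is an automorphism $\alpha$ with $\hat\omega\circ\alpha=\omega_0$
that satisfies \eqref{eq:tail} with $r^{-\kappa}$ in the place of $r^{-d/2}$;
\item $\kappa\le d/2$.
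\end{enumerate}
If instead $\omega=\omega_G$ with $G$ abelian and nontrivial, then {\rm i)}
holds for every $\kappa$, while {\rm ii)} is still equivalent to {\rm iii)}.
\end{theorem}
\begin{proof}
In all cases, iii) implies ii) by Theorem~\ref{thm:auto} and
Propositions~\ref{prop:Kfixed} and~\ref{prop:LWfixed}. Given ii), consider the
l-bits $\alpha(\one-2\ket j\bra j)$, one for each qudit and each $j\ne0$. They
have $\hat\omega$ as an eigenstate. They are complete, since a state that is a
basis state on every qudit is the corresponding product state. Their tails are
$O(r^{-\kappa})$, since rescaling an approximant to a contraction at most
doubles the error. Thus ii) implies i). In the non-abelian cases, i) implies
iii) by Corollary~\ref{cor:nogo}.

Let $G$ be abelian and nontrivial. Then i) is Proposition~\ref{prop:abelian}.
Suppose that ii) holds with $\kappa>d/2$. Choose a character $\chi$ and an
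element $h$ with $\chi(h)\ne1$. Let $\varphi$ be the state obtained from
$\hat\omega$ by conjugating with $\chi(g_e)$ on every edge $e$ of a half-line
that starts at the origin. It satisfies all constraints except $A_0$. By
Proposition~\ref{prop:Kfixed}, it agrees with $\hat\omega$ on $B(x,r)$ whenever
$|x|>r+c$. Lemma~\ref{lem:flip} gives $\sum_i\varphi(q_i)<\infty$ for the l-bits
above. In other words, the expected number of qudits outside the state $\ket0$
is finite in $\varphi\circ\alpha$. So the restrictions of $\varphi\circ\alpha$
and $\omega_0$ to the complement of a large cube are arbitrarily close in norm.

Let $b_k$ be the gauge transformation by $h$ at all vertices of $B(0,k)$. It
acts only on the edges that leave this cube. Hence $b_k$, and with it
$\alpha^{-1}(b_k)$, asymptotically commutes with every observable. The distance
from $\alpha^{-1}(b_k)$ to the algebra outside any fixed cube then tends to
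zero. It follows that $\varphi(b_k)-\hat\omega(b_k)\to0$. This contradicts
$\hat\omega(b_k)=1$ and $\varphi(b_k)=\chi(h)^{\pm1}$.
\end{proof}

\begin{remark}
For the toric code, the theorem says that a product state can be turned into the
ground state by an automorphism with single-site tails $O(1/r)$, and by none
with tails $O(r^{-1-\epsilon})$. More generally, a dressing with algebraic tails
can change the topological phase. This is why the reduction to strictly local
l-bits is not available for such tails. $\hfill\blacktriangleleft$
\end{remark}

It remains to supply the gates used in the special stages.

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
Let $E=\Z^d\setminus B^{+c}$. Since $\omega$ is pure,
$\Hh_\omega=\Hh_B\otimes\Hh_C\otimes\Hh_E$, where $\A_E$ acts irreducibly on
$\Hh_E$. By \eqref{eq:factor}, the reduced density operator of $\Omega$ on
$\Hh_B\otimes\Hh_E$ is a product $\varrho_B\otimes\varrho_E$. Choose a
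purification $\xi\in\Hh_B\otimes\Hh_{B''}$ of $\varrho_B$. The vectors
\[
 \Omega_{BCE}\otimes\ket0_{B'}\otimes\ket0_{B''}
 \qquad\text{and}\qquad
 \Omega_{B'CE}\otimes\xi_{BB''}
\]
both reduce to $\varrho_B\otimes\varrho_E$. By the uniqueness of purifications,
a unitary $g_1$ on the finite-dimensional space
$\Hh_C\otimes\Hh_{B'}\otimes\Hh_{B''}$ takes the first to the second. For $g_2$
take any unitary that sends $\xi$ to $\ket0_B\otimes\ket0_{B''}$.
\end{proof}

\end{document}
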